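# Ray curvature sets the threshold for scroll-wave breakup by pinning defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a scroll wave anchored to an inexcitable obstacle ending inside the medium can tear at the rim of the obstacle. In this paper we prove a sharp criterion for this breakup, within the kinematic description of excitation fronts and in the limit where a front tolerates only a small loss of speed. For convex, flat-topped obstacles of revolution, the wave breaks if a ray running over the surface bends more tightly than the smallest hole that a two-dimensional wave can circle. Above this threshold no transient can lead to an unbroken wave, while below it a stable unbroken wave exists. For cylinders the criterion gives the critical radius explicitly and shows that a sufficiently rounded rim prevents breakup at every size.

---

Rotating waves organize the activity of many chemical and biological excitable media. In three dimensions they form scrolls turning about a line of phase singularities, the filament, and their fragmentation is believed to underlie cardiac fibrillation. Most of the known three-dimensional routes to fragmentation are instabilities of the filament [1]. Sridhar, Ghosh and Sinha [2] found a different one in simulations of cardiac models. A scroll pinned to an obstacle that reaches only partway through the medium winds around it and can tear at its rim, although the same scroll survives without the obstacle. The fraction of initial conditions leading to breakup grew with the obstacle size, which they attributed to a sharper slowing of the front at the rim.

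Later work has described the twisting of partially pinned scrolls [3], the wrapping of filaments around defects [4] and the stabilization of scrolls by defects [5]. In two dimensions, the detachment of waves from corners [6] and the smallest obstacle that can hold a spiral [7] have been studied in detail, as has the blocking of bistable fronts at expansions [8]. To our knowledge, none of these studies gives a threshold for the breakup reported in Ref. [2]. We therefore ask which obstacles break a pinned scroll, which do not, and why size matters.

In this paper we answer these questions for the kinematic model of excitation fronts [9,10]. We show that the outcome is decided by one number, the largest curvature of the rays that creep over the obstacle. Creeping rays are familiar from the geometrical theory of diffraction [11], and the planar boundary layer that we use is known for a linear velocity–curvature law [9,12]. The new result is the three-dimensional threshold, with proofs on both sides of it.

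We consider media of the type used in Ref. [2],

$$\partial_tV=-I_{ion}(V,g_i)/C_m+\nabla\cdot D\nabla V, \tag{1}$$

with no-flux walls. A front arriving at $\mathbf x$ at time $\tau(\mathbf x)$ has speed $v=1/|\nabla\tau|$ and curvature $\kappa[\tau]=\nabla\cdot(\nabla\tau/|\nabla\tau|)$. The kinematic description replaces Eq. (1) by a decreasing relation $v(\kappa)$, taken at the frequency $\omega$ of the scroll so that it includes the refractoriness left by the preceding wave. The relation ends at a critical curvature $\kappa_*$ and speed $v_*$, beyond which the front tears [9,10]. We adopt this standard description as our model.

Let $c=v(0)$. We measure time in units of $1/\omega$ and length in units of the reduced wavelength $a=c/\omega$. With $2\delta^2=c^2/v_*^2-1$, the model reads

$$\delta\,\kappa[\tau]=K_\delta(u),\qquad u=u[\tau]\equiv\frac{|\nabla\tau|^2-1}{2\delta^2}\le1, \tag{2}$$

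and the normal derivative of $\tau$ vanishes on the walls. Here $K_\delta$ is smooth, $K_\delta(0)=0$, and $K_\delta'>0$ for $u<1$. We study $\delta\to0$, assuming that $K_\delta$ converges in $C^1[-1,1]$ to a smooth, strictly increasing function $K$ that is concave on $[0,1]$. This includes the linear law $v=c-D\kappa$, for which $K=\gamma u$, and laws ending in a fold, such as $K=\gamma(2u-u^2)$.

In cylindrical coordinates $(r,\theta,z)$ the system occupies $r<R_{out}$, $0<z<L$. The obstacle is a convex solid of revolution of radius $R<R_{out}$ and height $L_z<L$, which rises vertically from the base and has a flat top. Its profile is smooth except for at most one sharp edge. The filament stays in a cylinder $r<r_1$ above the top, where $r_1>1$ is smaller than the radius of the top. We impose no equation inside this cylinder, so no model of the core is needed. The meridian section of the medium in $r\ge r_1$ is denoted by $\Sigma$.

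We count successive turns by letting $\theta$ increase without bound. An *unbroken wave* is a classical solution of Eq. (2) on $\Sigma\times[\theta_0,\infty)$ with the mean frequency of the scroll, that is, with $\tau/\theta\to1$. It need not be periodic, and $\theta_0$ is arbitrary. We call it *emitted without twist* if $\partial_z\tau=0$ at $r=r_1$.

Let $s$ be arclength down the profile and $y$ the distance from it. Write its outward normal as $\mathbf N=(\sin\beta,\cos\beta)$ in the $(r,z)$ plane. A ray with $\partial_\theta\tau=|\nabla\tau|=1$ has azimuthal component $1/r$ and meridional component $\nu=(1-r^{-2})^{1/2}$. By Euler's formula, its curvature on the obstacle is

$$k=\nu^2\frac{d\beta}{ds}+\frac{\sin\beta}{r^3}. \tag{3}$$

Let $k_{\max}$ be the largest value of $k$, taken as infinite if there is a sharp edge. Let $r_d=1/k_d$ be the radius of the smallest hole that a two-dimensional wave can circle, defined precisely through Eq. (6) below.

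Our main result is that, for a given geometry and all sufficiently small $\delta$, the following statements hold.

**(A)** *If $k_{\max}>k_d$, there is no unbroken wave emitted without twist. There is no unbroken wave at all if $k>k_d$ at a point of the profile whose tangent line (or a supporting line, at an edge) reaches $z=L$ at some $r>r_1$.*

**(B)** *If $k_{\max}<k_d$, there is an unbroken, rigidly rotating wave $\tau=\theta+\psi(r,z)$ with $\psi=0$ at $r=r_1$ and $u<1$ throughout $\Sigma$. For this incoming wave it is the only rigidly rotating solution, and it is linearly stable.*

As an application, take a cylinder whose rim is rounded to a quarter circle of radius $\rho$, with the joints smoothed over an arbitrarily short length. On the rim $d\beta/ds=1/\rho$ and $\sin\beta=(r-R+\rho)/\rho$. Equation (3) is then largest at $r=R$, and in dimensional units

$$k_{\max}=\frac1\rho\left[1-\frac{a^2(R-\rho)}{R^3}\right]. \tag{4}$$

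The tangent there is vertical, so the second part of (A) applies. Above threshold the wave must therefore tear again after any given time, however the filament twists or meanders within $r<r_1$.

If $\rho\ge r_d$, Eq. (4) stays below $k_d$ for every $R$. Suppose instead that $\rho<r_d\le a$. Then $k_{\max}$ increases with $R$ over the admissible range $R>a+\rho$. When $1-\rho/r_d<a^3/(a+\rho)^3$, the wave survives for $R<R_c$ and breaks for $R>R_c$, where

$$\left(1-\frac{\rho}{r_d}\right)R_c^3=a^2(R_c-\rho). \tag{5}$$

The critical radius is independent of $L_z$ and diverges like $a(1-\rho/r_d)^{-1/2}$ as $\rho\to r_d$. Sharper rims break the wave at every admissible size.

To see where the threshold comes from, consider first a two-dimensional wave circling a hole of radius $1/k$ with speed $v_*$ at the wall. Put $Y=y/\delta^2$, $\tau=(1+2\delta^2)^{1/2}s+\delta^3\chi(Y)$ and $q=\chi'$. At leading order Eq. (2) becomes

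$$q'=K(u),\qquad u=1-kY+\tfrac12q^2,\qquad q(0)=0, \tag{6}$$

and matching to a weakly curved front requires $u\to0$ as $Y\to\infty$. While $u>0$ we may write $u=U(q)$, with

$$dU/dq=q-k/K(U),\qquad U(0)=1. \tag{7}$$

There are three possible outcomes. The solution may reach a positive minimum, where $U''=1$. It may cross zero, where $du/dY=-k$. Or it may remain positive and decrease forever.

The first two outcomes persist under small perturbations and occur for small and large $k$ respectively, so the third occurs for some $k$. In that case $q\to\infty$ and $K(U)<k/q$, hence $U\to0$. This cannot happen for two values of $k$, because by Eq. (7) the gap between their solutions grows with $q$. The unique value is $k_d$. It follows that $u$ has a positive minimum for every $k<k_d$ and crosses zero for every $k>k_d$.

For $K=\gamma u$, the substitution $q=-2f'/(\gamma f)$ gives the Airy equation $f''=\tfrac12\gamma^2(kY-1)f$. Hence $k_d=\gamma(2|a_1'|^3)^{-1/2}$, where $a_1'\simeq-1.019$ is the first zero of $\mathrm{Ai}'$. In dimensional units this is the known relation [9,12]

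$$1/r_d\simeq0.688\,(D/c)^{1/2}\kappa_*^{3/2}. \tag{8}$$

We now prove (A). We construct a comparison wave $\Phi$ and show that $\tau-\Phi$, slightly perturbed, has nowhere to attain its minimum. Touching arguments of this kind come from the theory of viscosity solutions [13].

The speed limit enters through one inequality. Follow any path in $\Sigma$ while advancing $\theta$ by $dl/(r^2\nu_*)$, where $\nu_*^2=\nu^2+2\delta^2$. Since $|\nabla\tau|^2\le1+2\delta^2$, every unbroken wave satisfies

$$d(\tau-\theta)\le\sqrt{1+2\delta^2}\,\sqrt{dl^2+r^2d\theta^2}-d\theta=\nu_*\,dl\le(\nu+\delta^2/\nu)\,dl. \tag{9}$$

Choose a point $\mathbf x_c$ of the profile with $k>k_d$ and no sharp edge below it. Since $k$ does not increase down a straight part of the profile, we may take $\mathbf x_c$ to be the edge or a point with $d\beta/ds>0$. Draw a smooth convex curve $\Gamma$, with $0<\beta<\pi/2$, that touches the obstacle from outside only at $\mathbf x_c$ and is straight away from that point. At a smooth point we make it slightly less curved than the profile, and at an edge it may be as curved as we like. For the second part of (A), we choose $\mathbf x_c$ and $\Gamma$ so that $\Gamma$ reaches $z=L$ at $r>r_1$.

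For the rest of this proof, $s,y,\beta,\mathbf N$ and $k$ refer to $\Gamma$, with $s=0$ at $\mathbf x_c$. By construction, $k>k_1$ on a short arc $\Gamma_0=\{-h\le s\le0\}$ for some constant $k_1>k_d$. Let $\Sigma'$ be what remains of $\Sigma$ after removing the pocket that lies below the half $s<0$ of $\Gamma$.

A normal displacement $b(s)\mathbf N$ of the interior of $\Gamma_0$ changes $\int\nu\,dl$ by $\int(k/\nu)\,b\,ds$ to first order. Pushing $\Gamma_0$ slightly into the pocket, with its ends fixed, therefore gives a shortcut through the medium. This shortcut lowers $\int\nu\,dl$ by an amount $\sigma>0$ independent of $\delta$.

We next need a boundary-layer profile. Let $\hat K$ be $K$ with its argument clipped to $[-1,1]$. For small $\epsilon>0$, solve

$$q'=\hat K(1+\epsilon-k_1Y+\tfrac12q^2)+\epsilon,\qquad q(0)=\epsilon.$$

Because $k_1>k_d$, the argument of $\hat K$ crosses zero and $q'$ reaches zero at a finite $Y$. From there on we keep $q$ constant. For $Y<0$ we continue $q$ as a nondecreasing $C^1$ function that vanishes for $Y\le-1$ and keeps the slope $K(1)+\epsilon$ on a short interval next to $0$. For a sufficiently large constant $k_2$, we then have for all $Y$

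$$q'\ge\hat K\big(1+\epsilon-w(Y)+\tfrac12q^2\big)+\epsilon,\qquad w(Y)=\max(k_1Y,-k_2Y). \tag{10}$$

Put $\chi(Y)=\int_{-\infty}^Yq$ and define

$$\Phi=\theta+P(s)+\delta^3\zeta\,\chi(y/\delta^2),\qquad P'=\max\{0,\ \nu+(1+\epsilon)\delta^2/\nu-e(s)\}. \tag{11}$$

Here $\nu$ is evaluated on $\Gamma$, and is replaced by $\nu(r_1)$ where $\Gamma$ enters $r<r_1$. The cutoff $\zeta$ equals $1$ on a small neighborhood $\mathcal N$ of $\Gamma_0$ and vanishes outside a slightly larger one.

The Lipschitz function $e$ is zero on $\Gamma_0$ and equals $Cs$ for $s>0$, with $C$ large. For $s<-h$ it is positive, but so small that its integral along that part of $\Gamma\cap\Sigma$ is below $\sigma/2$. Thus $P$ is constant beyond a short distance from $\mathbf x_c$, and the coordinates $(s,y)$ are needed only where they are regular. We round the corners of $P'$ over a length $\delta^4$, which keeps $P''$ bounded. The choices of $\epsilon,k_2,C$ and $\mathcal N$ are made in this order, independently of $\delta$.

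If $r_\Gamma(s)$ is the radial coordinate along $\Gamma$, then

$$|\nabla(\theta+P)|^2=\frac{P'^2}{(1+\beta'y)^2}+\frac1{(r_\Gamma+y\sin\beta)^2}. \tag{12}$$

This decreases with $y$, at the rate $2k+O(\delta^2)$ on $\Gamma_0$. Points of $\Sigma'$ near $\mathbf x_c$ with $y<0$ lie between $\Gamma$ and the obstacle, so they have $|y|\le C_0s$ with $C_0$ independent of $C$. There, as long as $P'>0$, the term $Cs$ lowers $P'^2$ by at least $\nu Cs$.

For large $C$ and small $\mathcal N$, expression (12) is therefore at most $1+2\delta^2[1+\epsilon-w(Y)]+O(\delta^4)$ in $\mathcal N$. In the rest of $\Sigma'$ it stays below $1$ by a fixed margin. Hence

$$u[\Phi]\le1+\epsilon-w+\tfrac12q^2+O(\delta^2)\ \text{ in }\mathcal N,\qquad u[\Phi]\le-1\ \text{ elsewhere}.$$

The Hessian of $\Phi$ is $\delta^{-1}\zeta q'\,\mathbf N\mathbf N+O(1)$. Also $\mathbf N\cdot\nabla\Phi=O(\delta)$ and $1/R_{out}\le|\nabla\Phi|\le1+O(\delta^2)$. These give $\delta\kappa[\Phi]\ge\zeta q'-O(\delta)$. Using Eq. (10) in $\mathcal N$ and $K(-1)<0$ outside it, we obtain for small $\delta$

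$$\delta\,\kappa[\Phi]>K_\delta(\min\{1,u[\Phi]\})\quad\text{throughout }\Sigma'. \tag{13}$$

We also need $\Phi$ not to decrease on entering the medium from a wall. On the obstacle below $\mathbf x_c$, the meridional part of $\nabla\Phi$ is a nonnegative combination of the tangent and the normal of $\Gamma$, and neither points into the obstacle. On the upper surface $\partial_z\Phi\le0$, and near the base $\Phi-\theta$ is constant.

To treat the outer wall, fix $R<R'<R_{out}$. In $P(s(r,z))$ replace $r$ by a smooth function $\varrho(r)$ with $\varrho=r$ for $r\le R'$, $0\le\varrho'\le1$ and $\varrho'(R_{out})=0$. The new $|\nabla\Phi|$ at $(r,z)$ does not exceed the old one at $(\varrho,z)$, so Eq. (13) still holds.

Now suppose that an unbroken wave exists. Fix $L_z<L'<L$ and minimize

$$G=\tau-\Phi+\eta\left[(r-R')^2+(z-L')^2+(\theta-\Theta)^2/\Theta\right] \tag{14}$$

over $\Sigma'\times[\theta_0,\infty)$. With $\delta$ fixed, we take $\eta>0$ small and then $\Theta$ large. Since $\tau-\theta=o(\theta)$, the minimum is attained, and it lies in $|\theta-\Theta|\le\Theta/2$. There the first and second derivatives of the added term are $O(\eta)$. We exclude each possible location in turn.

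(i) At an interior minimum, $\tau$ has the same gradient as an $O(\eta)$ perturbation of $\Phi$ and a Hessian at least as large. Its curvature is then also at least as large, so Eqs. (2) and (13) contradict each other.

(ii) At a wall point other than $\mathbf x_c$, $\tau$ has zero normal derivative, while the bracket in Eq. (14) strictly decreases into the medium. So $G$ decreases too.

(iii) From a point of $\Gamma_0$, including $\mathbf x_c$, move a short way forward along $\Gamma$. Equations (9) and (11) give $dG/ds\le-\epsilon\delta^2+O(\delta^4+\eta)<0$.

(iv) From a point of $\Gamma$ with $s<-h$, follow $\Gamma$ to $s=-h$ and then take the shortcut to $\mathbf x_c$. By Eq. (9), $G$ changes by at most $-\sigma/2+O(\delta^2+\eta)<0$.

(v) If $\Sigma'$ meets $r=r_1$, then $\partial_z\tau=0$ and $\partial_z\Phi\le0$ there. Moving down to $\Gamma$ raises $G$ by at most $O(\eta)$, and (iv) then lowers it by a fixed amount.

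Only (v) uses the absence of twist, and that case does not arise when $\Gamma$ reaches the upper surface at $r>r_1$. This proves both parts of (A).

To prove (B) we bound the gradient by a maximum principle of Bernstein's type [14]. The symbols $y$, $\mathbf N$ and $k$ refer again to the obstacle. Choose $k_3$ with $k_{\max}<k_3<k_d$. By the discussion of Eq. (7), for some $m<1$ close to $1$ the solution of

$$U'=mq-k_3/K(U),\qquad U(0)=m, \tag{15}$$

falls to a positive minimum $U_1$ at some $q_1$. We set $U=U_1$ for $q>q_1$. The key claim is that, for small $\delta$, a solution $\tau=\theta+\psi$ with $\psi\ge0$ and $\psi(r_1,z)=0$ cannot have $\max u=m$.

Write $\mathbf p=\nabla\tau$, $\mathbf n=\mathbf p/|\mathbf p|$, $\Pi=I-\mathbf n\mathbf n$, $H=\nabla\nabla\tau$ and $W=\nabla\nabla y$. Equation (2) becomes $\Pi:H=g(u)/\delta$, where $g=|\mathbf p|K_\delta$ tends to $K$ in $C^1$. Differentiating it shows that each Cartesian component of $\mathbf p$ is annihilated by

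$$\mathcal L=\Pi:\nabla\nabla-\left(\frac{2\,\Pi H\mathbf n}{|\mathbf p|}+\frac{g'(u)}{\delta^3}\,\mathbf p\right)\cdot\nabla .$$

This gives the first of the following relations. The second comes from differentiating the no-flux condition along $\mathbf p$:

$$\mathcal Lu=\frac{|\Pi H|^2}{\delta^2}\ge\frac{g^2}{2\delta^4},\qquad \partial_yu=-\frac{W(\mathbf p,\mathbf p)}{\delta^2}\ \text{ on a wall}. \tag{16}$$

The wall relation holds on any wall, with $y$ the distance from that wall.

Now define $q=\mathbf N\cdot\mathbf p/\delta$, so that $\nabla q=(H\mathbf N+W\mathbf p)/\delta$. Fix a thin layer $y\le y_0$ around the obstacle. By Eq. (3), we can choose it so that for small $\delta$ we have $W(\mathbf p,\mathbf p)\le k_3$ wherever $0\le u\le1$ and $0\le q\le q_1$.

At any such point where also $H\mathbf p=O(1+\delta|H|)$, the Hessian has the form

$$H=\delta^{-1}g(u)\,\mathbf N\mathbf N+O(1). \tag{17}$$

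Indeed, rigid rotation gives $H\mathbf e_\theta=\mathbf e_z\times\mathbf p/r=O(1)$. The component of $\mathbf p$ along the profile has magnitude at least $\nu(r_1)-o(1)$. Hence every entry of $H$ other than $H_{NN}$ is $O(1+\delta|H_{NN}|)$, and the equation $\Pi:H=g/\delta$ then fixes $H_{NN}$.

Suppose that $\max u=m$. We reflect the solution across $z=0$ and $z=L$, so that these planes count as interior. Equation (16) excludes a maximum in the interior, and also one on the outer wall, where $W(\mathbf p,\mathbf p)<0$.

At a maximum on $r=r_1$ we would have $\psi_z=\psi_{zz}=0$ and, since $\psi\ge0$, also $\psi_r\ge\nu(r_1)$. The equation then gives $\psi_{rr}\ge g(m)/\delta-O(1)$. Thus $\delta^2u_r=\psi_r\psi_{rr}-r^{-3}>0$, which is impossible. The maximum therefore lies on the obstacle.

Consider

$$Z=u-U(q)-y/y_0$$

on the set where $y\le y_0$ and $q\ge0$. At the maximum of $u$ we have $q=Z=0$. There $H\mathbf p=\delta^2\nabla u=O(1)$ by Eq. (16), so Eq. (17) applies and gives

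$$\delta^2\partial_yq=K(m)+o(1)>0,\qquad\delta^2\partial_yZ=k_3-k+o(1)>0 .$$

So $Z$ takes positive values. But $Z<0$ at $y=y_0$, and $Z\le0$ wherever $q=0$, which includes the obstacle and $r=r_1$. Hence $Z$ has a positive interior maximum, at which $u>U\ge U_1$, $\nabla Z=0$ and $\mathcal LZ\le0$.

If $q>q_1$ at that point, then $\nabla Z=0$ gives $H\mathbf p=O(\delta^2)$, so that $\mathcal Ly=O(\delta^{-3})$. Equation (16) then makes $\mathcal LZ>0$, a contradiction.

If $q\le q_1$, then $\nabla Z=0$ gives $H\mathbf p=O(\delta+\delta|H|)$, and Eq. (17) holds. (At $q=q_1$ we use the smooth continuation of Eq. (15), which only lowers $Z$ nearby.) Up to errors $o(1)$,

$$\delta^4\mathcal Lu=\delta^4\,\Pi(\nabla q,\nabla q)=K(u)^2,\qquad\delta^4\mathcal Lq=-K'(u)W(\mathbf p,\mathbf p),\qquad\delta^4\mathcal Ly=0 .$$

Since $U'\le0$ and $U''=m+k_3U'K'(U)/K(U)^2$, we find

$$\delta^4\mathcal LZ\ge K(u)^2\left\{1-m+k_3|U'|\left[\frac{K'(U)}{K(U)^2}-\frac{K'(u)}{K(u)^2}\right]\right\}-o(1). \tag{18}$$

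The square bracket is nonnegative, because $K$ is increasing and concave and $u>U$. So $\mathcal LZ>0$ again, and the claim is proved.

Existence now follows by continuation. Multiply $K_\delta$ by $\lambda+(1-\lambda)\xi(u)$, with $0\le\lambda\le1$, where the smooth step $\xi$ is $0$ for $u\le0$ and $1$ for $u\ge U_1/2$. The claim used the law only where $u\ge U_1$, so it holds uniformly in $\lambda$. The wave $\tau=\theta$ has $\kappa=0$ and $u<0$. It is therefore a solution for $\lambda=0$ and a subsolution for every $\lambda$.

While $u\le m$, the equation for $\psi$ is uniformly elliptic, since the smaller eigenvalue of $\Pi$ in the meridian plane is $(r|\mathbf p|)^{-2}$. It contains no undifferentiated $\psi$. The maximum principle thus gives $\psi\ge0$, uniqueness, and invertibility of the linearized problem.

For such an equation, with Dirichlet or no-flux data on a smooth boundary, a $C^1$ bound on $\psi$ implies a $C^{2,\alpha}$ bound [14]. The corners of $\Sigma$ are removed by reflection in the horizontal walls. The set of $\lambda$ admitting a solution with $\max u<m$ is open by the implicit function theorem. It is closed by the $C^{2,\alpha}$ bound together with the claim, so it contains $\lambda=1$.

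Finally, a perturbed front $\theta+\psi(r,z,t)=t$ obeys $\partial_t\psi=1-|\mathbf p|\,v(\kappa)$, with $\mathbf p=\nabla(\theta+\psi)$. Its linearization is uniformly parabolic, has no zeroth-order term, and has zero data at $r=r_1$. Perturbations therefore decay exponentially, which completes the proof of (B).

Equation (16) also locates the tear, for any $\delta$ and a smooth obstacle of any shape. Suppose that $u$ first reaches $1$ at a point with $r>r_1$, either in the bulk or on a wall with $W(\mathbf p,\mathbf p)\le0$. There the gradient of $u$ along the front vanishes, its Laplacian along the front satisfies $\Delta_Fu\le0$, and $\mathbf n\cdot\nabla u\ge0$. Then

$$\mathcal Lu=\Delta_Fu-\delta^{-3}|\mathbf p|^2K_\delta'\,\mathbf n\cdot\nabla u\le0,$$

contrary to Eq. (16). Away from the filament, the first break must therefore occur on the obstacle, where it is convex in the direction of propagation. This is where it was seen in Ref. [2].

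The slowing described there can also be quantified. For the linear law the equation of motion does not involve $\kappa_*$. We may therefore apply (A) and (B) to the same wave, with $\kappa_*$ on either side of the threshold given by Eq. (8). The lowest speed of the rigidly rotating wave on a smooth obstacle then obeys, as $D/(ca)\to0$,

$$1-v_{\min}/c\sim2^{1/3}|a_1'|\,(Dk_{\max}/c)^{2/3}. \tag{19}$$

These results refine the view that the mechanism has no counterpart in two dimensions. The threshold length $r_d$ is a planar property of the medium. What the third dimension supplies is a rim on which the rays of a large obstacle must bend tightly, whereas on a cylinder spanning the medium they have curvature only $1/R$. Moreover, Eq. (4) shows that the helical winding protects the wave: a ray crossing the rim obliquely has curvature below $1/\rho$. Large obstacles are more dangerous because their rays meet the rim almost head-on.

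For cardiac tissue, this suggests that the sharpness of the border of a buried scar matters more than its size. The statement should be read within the limits of the model. We have not proved it for the ionic equations (1), for which $\delta$ need not be small and the recovery time may vary from beat to beat. In particular, the sharp-rimmed obstacles of Ref. [2] broke the wave only when they were large. Comparing this with Eq. (5) would require an effective rim radius set by the front thickness, which we have not derived. Obstacles without rotational symmetry and the dynamics after the tear are also not treated.

In conclusion, we have obtained a sharp threshold for defect-induced scroll-wave breakup in the kinematic model with small $\delta$. The wave must tear when $k_{\max}r_d>1$, and a stable unbroken wave exists when $k_{\max}r_d<1$. Besides the shape of the obstacle, the criterion involves only the wavelength and the smallest hole that a planar wave can circle, both of which can be measured in two dimensions.
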